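\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage[a4paper, total={6.3in, 9.5in}, centering]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The Rényi entropy of the order: a short proof]{A short proof of the Rényi entropy estimates for the order of a random permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n(m)$ be the probability that a random permutation of $[n]$ has order $m$. Beker proved that $\sum_m p_n(m)^q\leq(\log^*n+O(1))/n^q$ for every fixed $q>1$, which is best possible. We give a short proof of this theorem. It rests on one inequality, obtained by combining Hölder's inequality with Rankin's trick, and needs no information about primes beyond Mertens' estimates. The method also recovers Beker's results on the average and limiting behaviour of this sum and on the most probable order, and it adds an error term to his asymptotic for the Shannon entropy.
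\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{History and overview}

Write $\pi_n$ for a uniformly random element of $S_n$, and put $p_n(m)\coloneqq\P(\ord(\pi_n)=m)$. Erdős and Turán \cite{ET1,ET3} showed that $\log\ord(\pi_n)$ concentrates around $\frac12\log^2n$ and obeys a central limit theorem. This says little about the largest values of $p_n$, which are measured by
\[
P_q(n)\coloneqq\lVert p_n\rVert_q^q=\sum_m p_n(m)^q\quad(1<q<\infty),\qquad P_\infty(n)\coloneqq\max_m p_n(m).
\]
For example, $P_2(n)$ is the \emph{collision probability}, the chance that two independent random permutations have the same order. The corresponding \emph{Rényi entropies} of $\ord(\pi_n)$ are
\[
H_q\coloneqq\frac{\log P_q(n)}{1-q},\qquad H_\infty\coloneqq-\log P_\infty(n),\qquad H_1\coloneqq-\sum_m p_n(m)\log p_n(m).
\]

\subsection{Previous work}

The problem of estimating $P_\infty(n)$ was posed by Erdős and Turán \cite{ET4}. The collision probability was studied by Acan, Burnette, Eberhard, Schmutz and Thomas \cite{ABEST}, who proved that $P_2(n)=n^{-2+o(1)}$ and that $n^2P_2(n)$ is unbounded. To explain the second fact, let $L_k\coloneqq\lcm(1,\ldots,k)$ and
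\[
K_n\coloneqq\{0\leq k<n : L_k\mid n-k\}.
\]
For $k\in K_n$, a cycle of length $n-k$ forces the order to be $n-k$, and so $p_n(n-k)\geq1/(n-k)$. The size of $K_n$ can be as large as $\log^*n-O(1)$.

Both problems were settled by Beker \cite{Bek1,Bek2}, whose hardest result is the matching upper bound for $P_q(n)$. His proof discards orders above $n^{C\log\log n/\log\log\log n}$, using a bound for the number of prime factors that relies on the prime number theorem. It then divides the possible lengths of the first cycle into four ranges. These are treated using the divisor bound, two estimates for divisors in short intervals, Landau's theorem on the maximal order, and the numerical inequality $e^\gamma<2$.

\subsection{Main results}

We reprove Beker's theorems at full strength. The first concerns the most probable order \cite[Theorems 1.1 and 1.2]{Bek2}.

\begin{theorem}\label{thm:max}
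We have $P_\infty(n)=1/n+O(n^{-2}\log n)$. For large $n$, the inequality $p_n(m)\geq1/n$ implies $n-m\in K_n$, and $p_n$ attains its maximum only at $m=n-\max K_n$.
\end{theorem}

The second is the main theorem \cite[Theorems 1.5--1.7]{Bek2}.

\begin{theorem}\label{thm:collision}
Fix $q\in(1,\infty)$.
\begin{enumerate}
\item[(a)] For all $n$ we have $n^qP_q(n)\leq\log^*n+O(1)$.
\item[(b)] If $D\in\Z$ is fixed and $n=k!+D$, then as $k\to\infty$,
\[
n^qP_q(n)\to\sum_{x\geq0}\sum_{m\in\N}\P\Bigl(\frac{\ord(\pi_x)}{\gcd(\ord(\pi_x),x-D)}=m\Bigr)^q\in[1,\infty).
\]
\item[(c)] For all $N$ we have $\sum_{n\leq N}n^qP_q(n)\ll N$.
\end{enumerate}
\end{theorem}

As $p_n(n)\geq1/n$, these theorems give
\[
H_\infty=\log n+O\Bigl(\frac{\log n}{n}\Bigr),\qquad H_q=\frac{q\log n+O(\log\log^*n)}{q-1}\quad(1<q<\infty).
\]
The third result sharpens the asymptotic $H_1\sim\frac12\log^2n$ of \cite[Theorem 1.9]{Bek2}.

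\begin{theorem}\label{thm:shannon}
We have $H_1=\frac12\log^2n+O(\log n\,(\log\log n)^2)$.
\end{theorem}

Our contribution is the method, together with the error terms in Theorems \ref{thm:shannon} and \ref{thm:master}. The four ranges, and all the tools listed at the end of the previous subsection, are replaced by Lemma \ref{lm:key}. No result of \cite{ABEST,Bek1,Bek2} is assumed. The ideas that we take from those papers are credited where they appear.

\subsection{Organisation}

Section \ref{sec:prelim} proves the key inequality, and Section \ref{sec:outline} explains how it is used. Section \ref{sec:reduction} reduces the problem to permutations with one very long cycle. Sections \ref{sec:min}, \ref{sec:collision} and \ref{sec:shannon} prove Theorems \ref{thm:max}, \ref{thm:collision} and \ref{thm:shannon}, and are independent of one another.

\subsection{Notation}

Throughout, $q\in(1,\infty)$ is fixed and $\theta\coloneqq1-1/q$. Implied constants may depend on $q$, and $n$ is taken large where necessary. We write $\log^*u$ for the number of times the natural logarithm must be applied to $u>0$ to reach a value at most $1$. The letter $p$ without a subscript is a prime, and $\E[Y;\A]$ means $\E[Y1_\A]$.

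For $\pi\in S_n$, let $c(\pi)$ be the number of cycles and $\Pi(\pi)$ the product of their lengths. Thus
\[
\ord(\pi)\leq\Pi(\pi)\leq n^{c(\pi)}.
\]
By convention, $\ord(\pi_0)=L_0=1$. For integers $0\leq x<n$ we define the probability mass function
\[
\mu_{n,x}(m)\coloneqq\P\bigl(\lcm(n-x,\ord(\pi_x))=m\bigr).
\]
Finally, we set
\[
\eps_n\coloneqq\exp\Bigl(-\frac{\theta\log n}{9\log\log n}\Bigr),
\]
which decays faster than any power of $\log n$ and more slowly than any power of $n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates for arithmetic functions}

We use Mertens' estimates \cite[Chapter I.1]{Ten}:
\[
\sum_{p\leq y}\frac1p=\log\log y+O(1),\qquad\sum_{p\leq y}\frac{\log p}{p}=\log y+O(1).
\]
Let $h_\sigma(m)\coloneqq\sum_{d\mid m}d^{\sigma-1}$ and $h\coloneqq h_0$. The function $h$ is multiplicative, and $h(a)\leq h(b)$ whenever $a\mid b$. For all $a,b\in\N$,
\begin{equation}\label{eq:h}
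h(ab)\leq h(a)h(b)=h(\gcd(a,b))\,h(\lcm(a,b)).
\end{equation}
The following bound is standard.

\begin{lemma}\label{lm:h}
If $y\geq e^3$, $m\leq e^y$ and $0\leq\sigma\leq1/\log y$, then $h_\sigma(m)\ll\log y$. In particular, $h(m)\ll\log\log M$ whenever $M\geq\max(m,16)$.
\end{lemma}

\begin{proof}
Since $\sigma\leq1/3$, we have
\[
\log h_\sigma(m)\leq-\sum_{p\mid m}\log(1-p^{\sigma-1})=\sum_{p\mid m}p^{\sigma-1}+O(1).
\]
At most $y$ primes $p>y$ divide $m$, and each contributes at most $e/y$. For $p\leq y$ we have $p^\sigma\leq1+2\sigma\log p$, so these primes contribute at most $\log\log y+O(1)$.
\end{proof}

\subsection{Cycle type and order of random permutations}

We recall three classical facts (see \cite{Ford}). The cycle of $\pi_n$ through a given point has length uniform on $[n]$, and given this cycle, the other points are permuted uniformly. The expected number of $d$-cycles is $1/d$ for $d\leq n$. If $\sum_d dj_d=n$, then the probability of having exactly $j_d$ cycles of length $d$ for every $d$ is $\prod_d d^{-j_d}/j_d!$ (Cauchy's formula).

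The next lemma is the analogue for permutations of a familiar bound for sums of multiplicative functions \cite[Theorem 01]{HT}. Its proof is a weighted form of that of \cite[Lemma 4.1]{ABEST}; compare also \cite[Theorem 1.5]{Ford}.

\begin{lemma}\label{lm:weights}
Let $w_1,\ldots,w_n\geq0$. With the product taken over the cycles $C$ of $\pi_n$, we have
\[
\E\prod_Cw_{|C|}\leq\frac{\max_dw_d}{n}\exp\Bigl(\sum_{d\leq n}\frac{w_d}{d}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $w_d=0$ for $d>n$, and let $a_k$ be the same expectation for $\pi_k$, with $a_0=1$. Conditioning on the cycle through $1$ gives $na_n=\sum_{d\leq n}w_da_{n-d}\leq(\max_dw_d)\sum_{k\geq0}a_k$. By Cauchy's formula, $\sum_{k\geq0}a_k=\prod_{d\leq n}\sum_{j\geq0}(w_d/d)^j/j!=\exp(\sum_{d\leq n}w_d/d)$.
\end{proof}

Taking $w_d=2$ gives $\E\,2^{c(\pi_n)}\ll n$. Since $5\log2>3$, Markov's inequality yields
\begin{equation}\label{eq:tail}
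\P(c(\pi_n)>5\log n)\ll n^{-2}.
\end{equation}
We now come to the key inequality.

\begin{lemma}\label{lm:key}
Let $\sigma\geq0$ and $T,U>0$. Let $\A_j$ be disjoint subsets of $S_n$, and let $m_j$ be positive integers with $h_\sigma(m_j)\leq U$. Suppose that every $\pi\in\A_j$ satisfies $\ord(\pi)\mid m_j$ and $\Pi(\pi)\geq T$. Then
\[
\Bigl(\sum_j\P(\A_j)^q\Bigr)^{1/q}\leq\frac1n\Bigl(\frac nT\Bigr)^{\theta\sigma}\exp\bigl(U^\theta(1+\log n)^{1-\theta}\bigr).
\]
\end{lemma}

\begin{proof}
Write $c=c(\pi_n)$, $\lambda=1+\log n$ and $G=U^\theta\lambda^{1-\theta}$. Choose $s=G/\lambda$ and $t=G/U$, so that $s^{1-\theta}t^\theta=1$. By Hölder's inequality,
\begin{equation}\label{eq:holder}
\P(\A_j)\leq\E[s^c;\A_j]^{1-\theta}\,\E[t^c;\A_j]^\theta.
\end{equation}
Lemma \ref{lm:weights}, first with $w_d=s$ and then with $w_d=td^\sigma1_{d\mid m_j}$, gives
\[
\sum_j\E[s^c;\A_j]\leq\frac sne^G,\qquad
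\E[t^c;\A_j]\leq T^{-\sigma}\,\E\bigl[t^c\,\Pi(\pi_n)^\sigma;\ \ord(\pi_n)\mid m_j\bigr]\leq\frac tn\Bigl(\frac nT\Bigr)^\sigma e^G.
\]
Since $q(1-\theta)=1$, it follows from \eqref{eq:holder} that
\[
\Bigl(\sum_j\P(\A_j)^q\Bigr)^{1/q}\leq\Bigl(\frac sne^G\Bigr)^{1-\theta}\Bigl(\frac tn\Bigl(\frac nT\Bigr)^\sigma e^G\Bigr)^\theta=\frac1n\Bigl(\frac nT\Bigr)^{\theta\sigma}e^G.\qedhere
\]
\end{proof}

\section{Outline}\label{sec:outline}

Permutations with few cycles are rare, while those with many cycles are spread thinly over many orders. This dichotomy underlies the bound $P_2(n)\leq n^{-2+o(1)}$ in \cite{ABEST} and \cite[\S3]{Bek2}, and \eqref{eq:holder} is a smooth version of it. By \eqref{eq:tail} we may ignore orders above $\exp(5\log^2n)$, and then Lemma \ref{lm:key} applies with $U\ll\log\log n$. It therefore misses the target $1/n$ by a factor of only $\exp((\log n)^{1-\theta+o(1)})$.

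The main observation is that so small a loss can be recovered by Rankin's trick, applied to the product of the cycle lengths. Taking $\sigma\asymp1/\log\log n$ changes $U$ by just a constant factor, and on the event $\Pi(\pi_n)>n^{5/4}$ it gains $\exp((\log n)^{1-o(1)})$. That event is thus negligible in $\ell^q$. In the remaining case there is a cycle of length $n-x$ with $x\leq n^{1/3}$, and the order is so small that it determines $x$. Hence $n^qP_q(n)$ is essentially $\sum_x\lVert\mu_{n,x}\rVert_q^q$.

A second application of Lemma \ref{lm:key}, this time in $S_x$, bounds this sum by a constant plus the number of $x$ that are exceptional in Beker's sense. Consecutive exceptional numbers are roughly an exponential apart, which accounts for the term $\log^*n$.

\section{Reduction to a long cycle}\label{sec:reduction}

\begin{proposition}\label{prop:reduction}
For large $n$ there is a function $r_n\geq0$ with $\lVert r_n\rVert_q\ll\eps_n/n$ such that, for all $m$,
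\begin{equation}\label{eq:sandwich}
\sum_{0\leq x\leq n^{1/3}}\frac{\mu_{n,x}(m)}{n-x}\leq p_n(m)\leq\max_{0\leq x\leq n^{1/3}}\frac{\mu_{n,x}(m)}{n-x}+r_n(m).
\end{equation}
Moreover, $p_n(m)=r_n(m)$ for $m>n^{5/4}$.
\end{proposition}

\begin{proof}
For $x\leq n^{1/3}$, let $\B_x$ be the event that $\pi_n$ has a cycle of length $n-x$. These events are disjoint, and $\P(\ord(\pi_n)=m,\ \B_x)=\mu_{n,x}(m)/(n-x)$. This proves the lower bound.

Call $\pi\in S_n$ \emph{tame} if $c(\pi)\leq5\log n$ and $\Pi(\pi)\leq n^{5/4}$, and define
\[
r_n(m)\coloneqq\P(\ord(\pi_n)=m,\ \pi_n\text{ is not tame}).
\]
The longest cycle of a tame permutation has length at least $n/(5\log n)$. Each of the other cycles therefore has length at most $5n^{1/4}\log n$, and together they cover at most $25n^{1/4}\log^2n\leq n^{1/3}$ points. So a tame permutation lies in some $\B_x$, and its order is a multiple of $n-x$ not exceeding $n^{5/4}$. As in \cite{Bek1}, such an order determines $x$, because distinct $x,x'\leq n^{1/3}$ satisfy
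\[
\lcm(n-x,n-x')\geq\frac{(n-x)(n-x')}{|x-x'|}>n^{5/4}.
\]
Thus all tame permutations of order $m$ lie in a single $\B_x$, and there are none if $m>n^{5/4}$. This proves the upper bound and the last assertion.

To estimate $r_n$, put $y=5\log^2n$ and
\[
\A_m\coloneqq\{\pi\in S_n:\ord(\pi)=m,\ c(\pi)\leq5\log n,\ \Pi(\pi)>n^{5/4}\}.
\]
This set is empty unless $m\leq e^y$. By Lemma \ref{lm:h}, we may apply Lemma \ref{lm:key} with $\sigma=1/\log y$, $T=n^{5/4}$ and $U\ll\log\log n$. By the triangle inequality and $\lVert\cdot\rVert_q\leq\lVert\cdot\rVert_1$, we obtain
\[
\lVert r_n\rVert_q\leq\P(c(\pi_n)>5\log n)+\frac1n\exp\Bigl(-\frac{\theta\log n}{4\log y}+O\bigl((\log n)^{1-\theta}(\log\log n)^\theta\bigr)\Bigr).
\]
This is $O(\eps_n/n)$, by \eqref{eq:tail} and the fact that $\log y\sim2\log\log n$.
\end{proof}

\section{Min-entropy}\label{sec:min}

Here we also need Chebyshev's bound $\log L_k\gg k$ for $k\geq2$, and the bound $\tau(m)\ll m^{1/4}$ for the number of divisors \cite[Chapters I.2 and I.5]{Ten}. The first shows that $\max K_n\ll\log n$.

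\begin{proof}[Proof of Theorem \ref{thm:max}]
Suppose that $p_n(m)\geq1/n$. By Proposition \ref{prop:reduction} with $q=2$, we have $m\leq n^{5/4}$, and some $x\leq n^{1/3}$ satisfies
\begin{equation}\label{eq:atom}
\mu_{n,x}(m)\geq1-O(\eps_n).
\end{equation}
We claim that $x\in K_n$. If not, then some prime power $b$ with $2\leq b\leq x$ does not divide $n-x$. Following \cite{Bek1}, we consider the event that $b$ divides $\lcm(n-x,\ord(\pi_x))$. It holds if the cycle of $\pi_x$ through $1$ has length $b$. It fails if that cycle has length $\ell$, where $\ell\in\{x-1,x\}$ is chosen not to be a multiple of $b$. So the event and its complement both have probability at least $1/x$, whence $\mu_{n,x}(m)\leq1-1/x$. On the other hand, Lemma \ref{lm:weights} with $w_d=1_{d\mid m}$ and Lemma \ref{lm:h} give
\[
\frac12\leq\mu_{n,x}(m)\leq\P(\ord(\pi_x)\mid m)\leq\frac{e^{h(m)}}{x}\leq\frac{(\log n)^{O(1)}}{x}.
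\]
Hence $\mu_{n,x}(m)\leq1-(\log n)^{-O(1)}$, contradicting \eqref{eq:atom}. So $x\in K_n$. Then $\mu_{n,x}$ is the point mass at $n-x$, and therefore $m=n-x$.

As $p_n(n)\geq1/n$, it remains to compare the values $p_n(n-k)$ for $k\in K_n$. We show that, uniformly in $k\in K_n$,
\begin{equation}\label{eq:local}
\frac1{n-k}\leq p_n(n-k)\leq\frac1{n-k}+\frac{2(1-1/k!)+o(1)}{n^2}.
\end{equation}
The argument is in the spirit of the three-point method of \cite{BLNPS,NP}. Put $m=n-k$. With probability $1/m$ there is an $m$-cycle, and then the order is $m$. In any other permutation of order $m$, each cycle length is a divisor of $m$ that equals $m/2$ or is at most $m/3$. Reveal the cycles one at a time, always through the least unused point.

The first two cycles both have length $m/2$ with probability at most $2/n^2$. Given this, the other $k$ points are all fixed with probability $1/k!$, in which case the order is not $m$. This case therefore contributes at most $2(1-1/k!)/n^2$. Otherwise, at least $n/2$ points remain after the first cycle, and at least $n/6$ after the second. Each of the first three cycle lengths must divide $m$, so the contribution is at most $12\tau(m)^3/n^3=o(n^{-2})$. This proves \eqref{eq:local}, and with it the estimate for $P_\infty(n)$.

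Finally, let $k_0=\max K_n$ and $k\in K_n\setminus\{k_0\}$. Since $L_k$ divides both $n-k$ and $n-k_0$, we have $k_0-k\geq L_k$. By \eqref{eq:local},
\[
n^2\bigl(p_n(n-k_0)-p_n(n-k)\bigr)\geq L_k-2+\frac2{k!}-o(1)\geq1-o(1),
\]
where the last step is immediate for $k\leq2$ and follows from $L_k\geq6$ for $k\geq3$.
\end{proof}

\section{Collision entropy}\label{sec:collision}

Fix $\kappa>0$ sufficiently small in terms of $q$. Following \cite{Bek2}, we define the set of \emph{exceptional} numbers by
\[
E_n\coloneqq\Bigl\{16\leq x<n : h\bigl(\gcd(n-x,L_x)\bigr)\geq\frac{\kappa\log x}{\log\log x}\Bigr\}.
\]

\begin{theorem}\label{thm:master}
For large $n$ and all $0\leq x<n$, we have
\begin{align}
n^qP_q(n)&=(1+O(\eps_n))\sum_{0\leq x\leq n^{1/3}}\lVert\mu_{n,x}\rVert_q^q,\label{eq:formula}\\
\lVert\mu_{n,x}\rVert_q^q&\leq1_{E_n}(x)+O\bigl((x+1)^{-(q+1)/2}\bigr),\label{eq:term}\\
|E_n|&\leq\log^*n+O(1).\label{eq:sparse}
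\end{align}
\end{theorem}

Splitting the sum in \eqref{eq:formula} at any $X\ll\log n$ recovers the master theorem \cite[Theorem 5.1]{Bek2}.

\begin{proof}[Proof of \eqref{eq:formula}]
Let $S$ be the sum in \eqref{eq:formula}; its first term shows that $S\geq1$. Put
\[
F(m)\coloneqq\Bigl(\sum_{0\leq x\leq n^{1/3}}\frac{\mu_{n,x}(m)^q}{(n-x)^q}\Bigr)^{1/q}.
\]
This lies between the maximum and the sum in \eqref{eq:sandwich}, so $F\leq p_n\leq F+r_n$. Hence
\[
n\lVert p_n\rVert_q=n\lVert F\rVert_q+O(\eps_n)=(1+O(n^{-2/3}))S^{1/q}+O(\eps_n)=(1+O(\eps_n))S^{1/q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:term}]
Since $\lVert\mu_{n,x}\rVert_q\leq1$, we may assume that $x\geq16$ and $x\notin E_n$. Put $a=\gcd(n-x,L_x)$. Every $\pi\in S_x$ has order dividing $L_x$, so
\[
\lcm(n-x,\ord(\pi))=(n-x)J(\pi),\qquad\text{where}\quad J(\pi)\coloneqq\frac{\ord(\pi)}{\gcd(\ord(\pi),a)}.
\]
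Let $\A_j\coloneqq\{\pi\in S_x:J(\pi)=j,\ c(\pi)\leq5\log x\}$. This set is empty unless $j\leq\exp(5\log^2x)$, and its elements have order dividing $aj$. For such $j$, \eqref{eq:h} and Lemma \ref{lm:h} give
\[
h(aj)\leq h(a)h(j)\leq C_0\kappa\log x,
\]
where $C_0$ is absolute. We choose $\kappa$ so small that $(C_0\kappa)^\theta\leq\theta/2$. Lemma \ref{lm:key}, with $\sigma=0$, $T=1$ and $U=C_0\kappa\log x$, together with \eqref{eq:tail}, now yields
\[
\lVert\mu_{n,x}\rVert_q\leq O(x^{-2})+\frac1x\exp\Bigl(\frac\theta2(1+\log x)\Bigr)\ll x^{-1+\theta/2}.
\]
The claim follows because $q(1-\theta/2)=(q+1)/2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sparse}]
As in \cite{Bek2}, we use the fact that a common divisor of $n-x$ and $n-x'$ divides $x'-x$. Let $x<x'$ be exceptional, and put $a=\gcd(n-x,L_x)$ and $a'=\gcd(n-x',L_{x'})$. Then $\gcd(a,a')\leq x'$ and $\lcm(a,a')\leq L_{x'}\leq\exp(x'^2)$. By \eqref{eq:h} and Lemma \ref{lm:h},
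\[
\frac{\log x}{\log\log x}\cdot\frac{\log x'}{\log\log x'}\ll h(a)h(a')\ll\log\log x'\cdot\log x',
\]
and so $\log x\ll(\log\log x')^3$. Write $v(x)\coloneqq\frac18\log\log x$. If $x$ exceeds a suitable constant, then $\log x\leq(\log\log x')^4$ and $v(x')\geq8$, whence
\[
v(x)\leq\tfrac12\log(8v(x'))\leq\log v(x').
\]
It follows that $\log^*v(x)<\log^*v(x')$. So, once $O(1)$ elements of $E_n$ are removed, the map $x\mapsto\log^*v(x)$ is an injection into $\{0,1,\ldots,\log^*n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collision}]
Since $(q+1)/2>1$ and $\eps_n\log^*n=o(1)$, Theorem \ref{thm:master} gives
\begin{equation}\label{eq:En}
n^qP_q(n)\leq|E_n|+O(1)\leq\log^*n+O(1).
\end{equation}
This is (a).

For (b), let $n=k!+D$ with $k$ large. If $x$ is fixed and $k\geq x$, then $\ord(\pi_x)$ divides $k!$, so $\gcd(\ord(\pi_x),n-x)=\gcd(\ord(\pi_x),x-D)$. Thus $\lVert\mu_{n,x}\rVert_q^q$ is eventually equal to the $x$-th term of the series in (b). By \eqref{eq:formula}, \eqref{eq:term} and dominated convergence, it suffices to bound the elements of $E_n$ independently of $k$.

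Let $x\in E_n$ with $x>|D|$. Then $\gcd(n-x,k!)$ divides $x-D\in[1,2x]$, and $\lcm(n-x,k!)\leq\exp(k^2)$. Also $h(k!)\geq\sum_{d\leq k}1/d\geq\log k$. Therefore \eqref{eq:h} and Lemma \ref{lm:h} give
\[
\frac{\kappa\log x}{\log\log x}\leq h(n-x)\leq\frac{h(x-D)\,h(\lcm(n-x,k!))}{h(k!)}\ll\log\log x,
\]
which forces $x\ll1$.

For (c), we use Rankin's trick much as in \cite{Bek2}. By Lemma \ref{lm:h}, every $a\leq\exp(\log^3x)$ has $h(a)\ll\log\log x$. So if $x\in E_n$ exceeds a suitable constant, then $n-x$ is a multiple of some $a\mid L_x$ with $a>\exp(\log^3x)$. Taking $y=x^2$ and $\sigma=1/\log y$ in Lemma \ref{lm:h}, we find that
\[
\frac{|\{n\leq N:x\in E_n\}|}{N}\leq\sum_{\substack{a\mid L_x\\a>\exp(\log^3x)}}\frac1a\leq e^{-\sigma\log^3x}h_\sigma(L_x)\ll e^{-\frac12\log^2x}\log x.
\]
Summing over $x$ gives $\sum_{n\leq N}|E_n|\ll N$, and (c) follows from \eqref{eq:En}.
\end{proof}

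\section{Shannon entropy}\label{sec:shannon}

We prove Theorem \ref{thm:shannon} by comparing the order with $\Pi=\Pi(\pi_n)$, an idea that goes back to Erdős and Turán \cite{ET1}. Note that
\[
\E\log\Pi=\sum_{d\leq n}\frac{\log d}{d}=\frac12\log^2n+O(1).
\]
For the upper bound, recall Gibbs' inequality: $H_1\leq-\sum_mp_n(m)\log Q(m)$ for every probability mass function $Q$. Taking $Q(m)=m^{-1-\delta}/\zeta(1+\delta)$ with $\delta=1/\log^2n$, we get
\[
H_1\leq(1+\delta)\,\E\log\Pi+\log\zeta(1+\delta)=\frac12\log^2n+O(\log\log n).
\]

For the lower bound, let $\Omega$ and $\omega$ count prime factors with and without multiplicity. Put $\nu=\Omega(\Pi)$ and
\[
Z\coloneqq\Pi\cdot\bigl(1+\omega(\ord(\pi_n))\bigr)^{-\nu}.
\]
Fix $m$ with $p_n(m)>0$, and let $z=1/(1+\omega(m))$. Then $\sum_{d\mid m}z^{\Omega(d)}\leq e$. Indeed, this is trivial for $m=1$, and otherwise the sum is at most $(1-z)^{-\omega(m)}=(1+1/\omega(m))^{\omega(m)}$. Hence Lemma \ref{lm:weights} with $w_d=dz^{\Omega(d)}1_{d\mid m}$ gives $\E[Z;\ord(\pi_n)=m]\leq e^e$. By Jensen's inequality,
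\[
\E[\log Z\mid\ord(\pi_n)=m]\leq e-\log p_n(m).
\]
Averaging over $m$ and using $\omega(\ord(\pi_n))\leq\nu$, we obtain
\[
H_1\geq\E\log\Pi-\E[\nu\log(1+\nu)]-e.
\]
We always have $\nu\leq n$, and by \eqref{eq:tail} we have $\nu\ll\log^2n$ outside an event of probability $O(n^{-2})$. Thus $\E[\nu\log(1+\nu)]\ll1+\E[\nu]\log\log n$. Finally, summing over prime powers $p^i$ with $i\geq1$,
\[
\E[\nu]=\sum_{d\leq n}\frac{\Omega(d)}{d}\leq(1+\log n)\sum_{p^i\leq n}\frac1{p^i}\ll\log n\log\log n.
\]
Therefore $H_1\geq\frac12\log^2n-O(\log n\,(\log\log n)^2)$, which completes the proof. \qed

\end{document}
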